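# A direct proof of the characterisation of the Markov Monoid algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fijalkow proved that the Markov Monoid algorithm answers YES on a probabilistic automaton exactly when some polynomial sequence of words is accepted with probability tending to 1. We give a self-contained proof of about one page. It records only which transition probabilities stay bounded away from zero and which are exponentially small. Its only probabilistic tools are the Markov property and the union bound.

## 1. Statement and background

A *probabilistic automaton* has a finite state set $Q$, an initial state $q_0$, final states $F\subseteq Q$, and a real stochastic matrix $\phi(a)$ for each letter $a$. Extend $\phi$ multiplicatively to words. The acceptance probability of a word $w$ is
$$\mathbb P(w)=\sum_{t\in F}\phi(w)(q_0,t).$$

We view Boolean matrices as *graphs* $m\subseteq Q\times Q$, multiplied by composition of relations. The *support* of a stochastic matrix is the graph of its positive entries.

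Let $e$ be an idempotent graph, that is, $e^2=e$. A state $t$ is *recurrent* if $(t,r)\in e$ implies $(r,t)\in e$ for every $r$. Otherwise it is *transient*. The *stabilisation* of $e$ is
$$e^\sharp=\{(s,t)\in e : t\text{ is recurrent}\}.$$

The *Markov monoid* $\mathcal M$ is the smallest set of graphs that contains the identity and the supports of the matrices $\phi(a)$, and is closed under product and stabilisation of idempotents. A graph is a *witness* if all its edges from $q_0$ end in $F$. The Markov Monoid algorithm computes $\mathcal M$ and answers YES exactly when $\mathcal M$ contains a witness.

The *polynomial sequences* of words are generated from the constant sequences $(a)$ and $(\varepsilon)$ by two operations:

- concatenation, which sends $(u_n)$ and $(v_n)$ to $(u_nv_n)$;
- iteration, which sends $(u_n)$ to $(u_n^n)$.

**Theorem 1.** *For every probabilistic automaton, the following are equivalent.*

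- **(a)** *The Markov Monoid algorithm answers YES.*
- **(b)** *Some polynomial sequence satisfies $\lim_n\mathbb P(u_n)=1$.*
- **(c)** *Some polynomial sequence satisfies $\limsup_n\mathbb P(u_n)=1$.*

### Previous work

Gimbert and Oualhadj [4] proved that it is undecidable whether $\sup_w\mathbb P(w)=1$. The algorithm is due to Fijalkow, Gimbert and Oualhadj [2]; see also the journal version with Kelmendi [3]. They showed that YES implies $\sup_w\mathbb P(w)=1$, and that the converse holds for the subclass of leaktight automata. Their proof of the first implication extracts subsequences with no control on their growth, so it does not give (b).

The equivalence of (a) and (b) is the main theorem of Fijalkow [1, Theorem 1]. His proof, the only one I know of, has four stages.

1. Construct a compact monoid of "prostochastic words".
2. Prove exponential convergence of suitable powers of a stochastic matrix and identify the support of the limit. This uses a block decomposition and the convergence theorem for Markov chains.
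3. Use perturbation estimates to carry fast convergence through concatenation and iteration.
4. Match the supports of the resulting limits with the elements of $\mathcal M$.

He remarks that a direct proof is possible but "relies on technically intricate calculations over non-homogeneous Markov chains".

### What is new

The contribution is the proof in Section 2, which never constructs a limit matrix. Stages 1–3 above are replaced by two elementary inequalities, (1) and (2). The proof treats all polynomial sequences directly, including those whose matrices do not converge because of periodicity. It also gives condition (c) at no extra cost.

Inequality (2) splits a run into its first step, its middle and its last step. I recall this device from the lower bound lemma for leaktight automata [2, 3]. Kelmendi and Gimbert [5] prove related upper and lower bounds for leaktight games. The point here is that along a polynomial sequence a union bound controls the middle of the run, so no assumption on the automaton is needed.

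Section 3 is not needed for Theorem 1. It recovers the prostochastic formulation in [1] and extends the theorem to unequal exponents.

## 2. The proof

Call a sequence of nonnegative reals *small* if it is $O(\theta^n)$ for some $\theta\in(0,1)$. Call it *large* if its lower limit is positive.

A sequence $(M_n)$ of stochastic matrices has **type** $m$ if $M_n(s,t)$ is large for every $(s,t)\in m$ and small for every $(s,t)\notin m$. A sequence of words $(u_n)$ has type $m$ if $(\phi(u_n))$ does. Three facts follow at once.

**Constants.** A constant sequence of matrices has its support as its type.

**Products.** If $(M_n)$ and $(M'_n)$ have types $m$ and $m'$, then $(M_nM'_n)$ has type $mm'$. Indeed, a term of $\sum_r M_n(s,r)M'_n(r,t)$ is large if $(s,r)\in m$ and $(r,t)\in m'$, and is small otherwise.

**Acceptance.** If $(u_n)$ has type $m$, then $1-\mathbb P(u_n)=\sum_{t\notin F}\phi(u_n)(q_0,t)$ is small if $m$ is a witness, and is large otherwise.

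**Lemma 2.** *If $(M_n)$ has an idempotent type $e$, then $(M_n^n)$ has type $e^\sharp$.*

*Proof.* "Edge" means edge of $e$. Every state has an outgoing edge, because the rows of $M_n$ sum to 1. Since $e$ is transitive, every nonempty path can be replaced by one edge, and the recurrent states are exactly those in the sink strongly connected components. Hence every state has an edge to a recurrent state, and no edge goes from a recurrent state to a transient one.

Choose $c\in(0,1)$ such that $M_n(s,t)\ge c$ for every edge $(s,t)$ and all sufficiently large $n$. We consider only such $n$. The sequence
$$\delta_n=\sum_{(s,t)\notin e}M_n(s,t)$$
is small. Run the Markov chain $M_n$ for $k\ge3$ steps. By the union bound, from any state, a run of at most $k$ steps uses only edges with probability at least $1-k\delta_n$.

*Suppose $(s,t)\notin e^\sharp$.* If a run from $s$ to $t$ uses only edges, then $(s,t)\in e$, so $t$ is transient, so the run never visits a recurrent state. But each step, from any state, lands on a recurrent state with probability at least $c$. Therefore
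$$M_n^k(s,t)\le k\delta_n+(1-c)^k. \tag{1}$$

*Suppose $(s,t)\in e^\sharp$.* The first step goes from $s$ to $t$ with probability at least $c$. The next $k-2$ steps use only edges with probability at least $1-k\delta_n$, and they then end in some state $r$ with $(t,r)\in e$. As $t$ is recurrent, $(r,t)\in e$, so the last step returns to $t$ with probability at least $c$. Therefore
$$M_n^k(s,t)\ge c^2(1-k\delta_n). \tag{2}$$

Take $k=n$. Since $n\delta_n$ is small, the bound in (1) is small and the bound in (2) tends to $c^2>0$. ∎

*Proof of Theorem 1.*

**(a) ⇒ (b).** Consider the set of graphs that are types of polynomial sequences. It contains the identity and the supports of the $\phi(a)$. It is closed under product and, by Lemma 2, under stabilisation of idempotents. So it contains $\mathcal M$, and hence a witness. A polynomial sequence of that type has $1-\mathbb P(u_n)$ small.

**(b) ⇒ (c)** is trivial.

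**(c) ⇒ (a).** Every element of a finite monoid has an idempotent power. Taking a common multiple of the exponents, fix $d\ge1$ such that $m^d$ is idempotent for every graph $m$ on $Q$. Given $(u_n)$ as in (c), choose $0\le r<d$ with $\limsup_n\mathbb P(u_{dn+r})=1$.

We show by structural induction that, for every polynomial sequence $(v_n)$, the sequence $(v_{dn+r})_n$ has a type in $\mathcal M$. Constants and concatenation are covered by the facts above. For iteration, suppose that $w_n=v_{dn+r}$ has type $m\in\mathcal M$. By Lemma 2 and the product rule,
$$v_{dn+r}^{\,dn+r}=(w_n^d)^n\,w_n^r\qquad\text{has type}\qquad (m^d)^\sharp\, m^r\in\mathcal M .$$

In particular, $(u_{dn+r})_n$ has a type in $\mathcal M$. Its rejection probability is not large, so this type is a witness. ∎

## 3. Complements

### 3.1 The prostochastic formulation

Fijalkow also restates his theorem as follows [1, §4.5]:

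> The algorithm answers YES if and only if the automaton accepts a polynomial prostochastic word.

Unfolding the definitions, a polynomial prostochastic word is the limit of $(u_{j!})_j$ for a polynomial sequence $(u_n)$, where we allow the empty word as above. Convergence means that $\phi(u_{j!})$ converges for every automaton. The limit is *accepted* if $\lim_j\mathbb P(u_{j!})=1$.

The restatement therefore follows from (a) ⇒ (b) and (c) ⇒ (a). To remain independent of the lemmas of [1], we also check that the limits in this definition exist. Since $d$ divides $j!$ for $j\ge d$, the following proposition suffices. Its proof uses the telescoping estimate also found in [1], and Doeblin's classical coupling.

**Proposition 3.** *With $d$ as above, $\phi(u_{dn})$ converges with small error for every polynomial sequence $(u_n)$.*

*Proof.* Let $\|X\|=\max_s\sum_t|X(s,t)|$. Stochastic matrices satisfy
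$$\|XY-X'Y'\|\le\|X-X'\|+\|Y-Y'\|. \tag{3}$$
We use structural induction. Constants are trivial, and (3) handles concatenation.

For iteration, suppose that $\phi(v_{dn})\to L$ with small error. Put $M_n=\phi(v_{dn})^d$ and $P=L^d$. By (3), $\|M_n^n-P^n\|\le n\|M_n-P\|$ is small. It remains to show that $\|P^{n+1}-P^n\|$ is small, since summing then shows that $P^n$ converges with small error.

The support of $P$ is idempotent. Let $c\in(0,1)$ be a lower bound on the positive entries of $P$. Let $t$ be recurrent and let $P(t,r)>0$. Two copies of the chain started at $t$ and $r$ stay in the sink component of $t$, where every state has an edge to $t$. Couple them so that, until they meet, each step takes both to $t$ with probability at least $c$, and so that they move together afterwards.

Rows $t$ and $r$ of $P^j$ are thus at $\ell_1$-distance at most $2(1-c)^j$. Averaging over $r$ with weights $P(t,r)$ shows that row $t$ of $P^{j+1}-P^j$ has norm at most $2(1-c)^j$. Rows indexed by transient states have norm at most 2.

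Let $\tau_i$ be the greatest mass that a row of $P^i$ puts on transient states. It is small, by Lemma 2 applied to the constant sequence $(P)$. Then
$$\|P^{i+j+1}-P^{i+j}\|=\|P^i(P^{j+1}-P^j)\|\le2\tau_i+2(1-c)^j .$$
Take $i=\lfloor n/2\rfloor$ and $j=\lceil n/2\rceil$. ∎

### 3.2 Unequal exponents

Fijalkow remarks that the exponent $n$ can be replaced by other subexponential functions [1, §4.3]. Inequalities (1) and (2) give a precise condition: the largest exponent should be subexponential in the smallest.

Fix positive integers $K_n\to\infty$. Call $g:\mathbb N\to\mathbb N$ *admissible* if $g(n)\ge K_n$ for all sufficiently large $n$ and $\log g(n)=o(K_n)$.

**Corollary 4.** *Theorem 1 remains true if iteration is replaced by the operations $(u_n)\mapsto(u_n^{g(n)})$, where $g$ is admissible and may differ at each use.*

*Proof.* Redefine "small" as $O(\theta^{K_n})$ for some $\theta\in(0,1)$. If $k=g(n)$ or $k=\lfloor g(n)/d\rfloor$, then both $k\delta_n$ and $(1-c)^k$ are small. By (1) and (2), Lemma 2 holds with these exponents. This gives (a) ⇒ (b) as before, using $g(n)=K_n$.

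For (c) ⇒ (a), restrict $n$ to an infinite set along which $\mathbb P(u_n)\to1$ and each of the finitely many exponents used is constant modulo $d$. The same induction applies along this set, using
$$w_n^{g(n)}=(w_n^d)^{\lfloor g(n)/d\rfloor}\,w_n^{\,g(n)\bmod d}. \qquad ∎$$

The condition $\log g(n)=o(K_n)$ cannot be relaxed to $\log g(n)\le\alpha K_n$ for any fixed $\alpha>0$, even when $K_n=n$. To see this, take the following variant of the example of Gimbert and Oualhadj [4], with parameters $x,y\in(0,1)$.

- The states are $q_0,L,R,\top,\bot$. The last two are absorbing, and $F=\{\top\}$.
- The letter $b$ sends $q_0$ to $L$ or $R$ with equal probability, sends $L$ to $\top$, and sends $R$ to $\bot$.
- The letter $a$ fixes $q_0$. It keeps $L$ in place with probability $x$ and $R$ with probability $y$, and otherwise sends them to $q_0$.

If $x=y$, symmetry gives $\mathbb P(w)\le\frac12$ for all $w$, so the algorithm answers NO. As it sees only supports, it answers NO for all $x,y$. Yet if $x>\max(y,e^{-\alpha})$ and $N=\lfloor e^{\alpha n}\rfloor$, then
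$$\mathbb P\big((ba^n)^N b\big)=\frac{x^n}{x^n+y^n}\left(1-\Big(1-\frac{x^n+y^n}{2}\Big)^{N}\right)\longrightarrow1 .$$
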